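\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\acl}{\operatorname{acl}^{\mathrm{eq}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\eps}{\varepsilon}
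\newcommand{\val}[1]{\llbracket #1\rrbracket}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Stability and independence in $L_p(\mu;X)$]{Model-theoretic stability and independence\\ in the Bochner spaces $L_p(\mu;X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a real Banach space or Banach lattice, $1\le p<\infty$ and $L_p(\mu)\ne0$. We prove that the complete theory of $L_p(\mu;X)$ is stable if and only if that of $X$ is, and likewise for $\omega$-stability. For atomless $\mu$, and with the pointwise norm named, we describe non-dividing in terms of conditional independence and non-dividing in $X$. We also show that canonical bases need not consist of real elements, already in the lattices $L_p(L_q)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p<\infty$, let $\mu$ be a measure with $L_p(\mu)\neq0$, and let $X$ be a real Banach space or Banach lattice. The Bochner space $L_p(\mu;X)$ consists of the strongly measurable $X$-valued functions $f$ for which $\|f\|^p=\int\|f(\omega)\|^p\,d\mu$ is finite. It is a structure of the same kind as $X$. Our subject is the relation between stability and independence in $L_p(\mu;X)$ and in $X$.

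We use continuous logic \cite{BBHU,BU10}, which for these structures is equivalent to the logic of positive bounded formulas \cite{HI}. To call a structure stable or $\omega$-stable always means that its complete theory, quantifiers included, has this property. Here $\omega$-stability refers to the usual metric on types.

The case $X=\bR$ was treated by Ben Yaacov, Berenstein and Henson \cite{BBH}. They proved that $L_p$ lattices are $\omega$-stable, a fact first observed by Henson. In the atomless case they showed that non-dividing is a form of conditional independence, and that canonical bases consist of real elements. Ben Yaacov later made these canonical bases uniform \cite{Ben12}, and he also proved stability of atomless Nakano lattices \cite{Ben09}. Henson and Raynaud \cite{HR} studied axiomatizability and quantifier elimination for the lattices $L_p(L_q)$.

For general $X$, two kinds of preservation theorem are known. Krivine and Maurey \cite{KM} showed that the double limit property of $\|x+y\|$ passes from $X$ to $L_p(\mu;X)$, and Raynaud \cite{Ray} did the same for the corresponding property of all ultrapowers. These results concern quantifier-free formulas. On the other hand, stability is preserved by randomization, by Ben Yaacov and Keisler \cite{BK} (who also treat $\omega$-stable discrete theories) and Ben Yaacov \cite{Ben13}. Ben Yaacov and Ibarluc\'ia \cite{BI} extended this to the direct integrals of affine logic \cite{BIT}. These results concern uniformly bounded functions on a probability space.

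We prove that, with no further assumption on $X$, $p$ or $\mu$,
\[
L_p(\mu;X)\text{ is stable}\iff X\text{ is stable},
\]
and that the same equivalence holds for $\omega$-stability (Theorem~\ref{thm:main}). From right to left we adapt the method of randomization, allowing for unbounded functions, changes of density and atoms. The other direction needs a different idea. A randomization names the predicates of its fibres, whereas $L_p(\mu;X)$ need not remember $X$: the fibres $\bR$, $\ell_p$ and $L_p$ all give the same space over $[0,1]$. Nor does it help that $X$ is a subspace, since the embedding is not elementary. We use instead the algebra of all $L_p$-projections of a universal domain. It need not be definable, but it is invariant under automorphisms, and that is enough for counting types.

The plan of the paper is the following.

Section 2 introduces spaces with an $L_p$-valued norm, called modules here, and attaches a canonical module to every space.

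In section 3 we describe types in modules by measures on the type spaces of the fibres, and compare the number of types with the number of measures.

Section 4 contains the proof of the two equivalences.

In section 5 we characterize non-dividing for atomless $\mu$ and any stable $X$, in the language with the pointwise norm (Theorem~\ref{thm:div}). The characterization is valid in the original language if no model of $\Th(X)$ has a non-trivial $L_p$-projection, except for the Banach space $X=\bR$ when $p=2$. This covers the case treated in \cite{BBH}, the lattices $L_p(L_q)$ with $q\neq p$, and the Banach spaces $L_p$ with $p\ne2$. For the remaining $X$ we do not describe non-dividing in the original language.

Section 6 shows that the theorem of \cite{BBH} on canonical bases does not extend. It fails for the lattice $L_p(L_q)$ whenever $q\ne p$, and for every stable Banach space $L_p([0,1];X)$ other than a Hilbert space.

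\section{Basic analysis and probability}

\begin{conv}
The exponent $p$ is fixed. The word \emph{space} means either real Banach space throughout, or real Banach lattice throughout. An \emph{$L_p$-projection} is a linear projection $P$ with $\|x\|^p=\|Px\|^p+\|x-Px\|^p$ for all $x$. In the lattice case it must also be a band projection. Abstract $L_p$ lattices are freely represented as function spaces over decomposable measures.
\end{conv}

The following objects are the randomly normed spaces of Haydon, Levy and Raynaud \cite{HLR}.

\begin{dfn}
A \emph{module} is a triple $\bM=(M,E,N)$, where $M$ is a space, $E$ is an abstract $L_p$ lattice, and $N\colon M\to E^+$ satisfies:
\begin{itemize}
\item[(M1)] $\|N(x)\|=\|x\|$, $N(rx)=|r|N(x)$ and $N(x+y)\le N(x)+N(y)$; in the lattice case, $|x|\le|y|$ implies $N(x)\le N(y)$.
\item[(M2)] For each $x\in M$ and each band projection $\chi$ of $E$ there is $y$ with $N(y)=\chi N(x)$ and $N(x-y)=(1-\chi)N(x)$.
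\end{itemize}
Elements and tuples of $\bM$ may come from either sort. We put $N(v)=|v|$ for $v\in E$.
\end{dfn}

The basic example is $L_p(\mu;X)$, with $E=L_p(\mu)$ and the pointwise norm.

The element $y$ in (M2) is the only one for which $N(y)$ lies in the range of $\chi$ and $N(x-y)$ in its kernel, since for another such $y'$ the function $N(y-y')$ lies in both. We denote it by $\chi x$. By this uniqueness, $\chi$ acts on $M$ as an $L_p$-projection. Approximation by simple functions then defines $hx$ whenever $h$ is measurable and $hN(x)\in E$, and $N(hx)=|h|N(x)$. In particular, for $v\in E^+$ we have the \emph{truncation} $\tau_vx=\min(1,v/N(x))\,x$. It satisfies
\begin{equation}\label{eq:trunc}
\begin{gathered}
N(\tau_vx)=N(x)\wedge v,\qquad N(x-\tau_vx)=(N(x)-v)^+,\\
N(\tau_vx-\tau_{v'}x')\le2N(x-x')+|v-v'|.
\end{gathered}
\end{equation}
Conversely, the first line implies (M2), on taking $v=\chi N(x)$.

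\begin{ntn}
For $u\in E^+$, where $E=L_p(\mu)$, let $\chi_u$ be the projection onto the band generated by $u$, and let $\mu_u$ be the finite measure $u^p\mu$. A \emph{weight} of a countable tuple $a$ is a convergent sum $\sum\eps_nN(a_n)$ with all $\eps_n>0$. Its support is the \emph{support} of $a$. When two tuples are compared, the same coefficients are used for both.

An \emph{atom} is a positive atom $e$ of $E$ of norm one. We put $M(e)=\chi_eM$ and $a(e)=\chi_ea$, and say that $e$ \emph{meets} $a$ if $a(e)\ne0$. A tuple is \emph{atomless} if no atom meets it. Thus $a=a^\na+\sum_ea(e)$ with $a^\na$ atomless.
\end{ntn}

For $p\ne2$ the next result is due to Behrends \cite{Beh}; see also \cite{B+}. We need $p=2$ as well, so we give a proof. Its central computation is the familiar one showing that the centre of a cubic form is commutative.

\begin{prp}\label{prp:canonical}
Every space $M$ has an $\Aut(M)$-invariant decomposition $M=H\oplus_pM'$ with the following properties.
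\begin{enumerate}
\item $H$ is a Hilbert space, and $H=0$ unless $p=2$ and we are in the Banach space case.
\item There is a module $M^\sharp=(M',E^\sharp,N^\sharp)$ such that the band projections of $E^\sharp$ correspond exactly to the $L_p$-projections of $M'$.
\item Every automorphism of $M$ induces an automorphism of $M^\sharp$, and every $L_p$-projection of $M$ preserves $H$ and $M'$.
\end{enumerate}
\end{prp}

\begin{proof}
We first arrange that the $L_p$-projections of $M'$ commute. Band projections always commute, so consider the Banach space case. Put $F(x)=\|x\|^p$ and $\Delta_aF(x)=F(x+a)-F(x)$, and let $P,Q$ be $L_p$-projections. Then $\Delta_{Pa}\Delta_{(1-P)b}F=0$ for all $a,b$. Hence $\partial_{Pa}\partial_bF=\partial_a\partial_{Pb}F$ in the sense of distributions, on any finite-dimensional subspace containing the vectors involved. The same holds for $Q$, so
\[
\partial_{PQa}\partial_b\partial_cF=\partial_{Qa}\partial_{Pb}\partial_cF=\partial_a\partial_{Pb}\partial_{Qc}F=\partial_{Pa}\partial_b\partial_{Qc}F=\partial_{QPa}\partial_b\partial_cF.
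\]
Thus $h=(PQ-QP)a$ satisfies $\Delta_h\Delta_b\Delta_cF=0$ on $M$ for all $b,c$. In other words, $h$ belongs to
\[
H(M)=\{h:\Delta_hF\text{ is affine}\}.
\]
If $H(M)\neq0$ then $t\mapsto|t+1|^p-|t|^p$ is affine, which forces $p=2$.

Let $p=2$ and $H=H(M)$, a closed subspace. For $h\in H$ write $\|x+h\|^2=\|x\|^2+2\ell_h(x)+\|h\|^2$. Then $\ell_h(x)$ is a bounded bilinear form which restricts to an inner product for the norm of $H$. For each $x$ there is therefore $Rx\in H$ with $\ell_h(x-Rx)=0$ for all $h\in H$, and $R$ is an $L_2$-projection. Put $M'=\ker R$. Since $H(M')\subset H\cap M'=0$, the $L_2$-projections of $M'$ commute. The decomposition is invariant under automorphisms, and in particular under the isometries $2P-1$.

In all cases, the product of two commuting $L_p$-projections is again one. Increasing nets of them converge strongly, because $\|Px-Qx\|^p=\|Px\|^p-\|Qx\|^p$ for $Q\le P$. So the $L_p$-projections of $M'$ form a complete Boolean algebra, on which each $m_x(P)=\|Px\|^p$ is a completely additive measure. Let $m=\sum m_{x_i}$ for a maximal family $(x_i)$ of non-zero vectors with disjoint supports in this algebra. Put $E^\sharp=L_p(m)$ and $N^\sharp(x)=(dm_x/dm)^{1/p}$. The relations in (M1) hold pointwise because the corresponding relations between norms hold under every $P$, and (M2) is clear. An automorphism of $M'$ acts on the Boolean algebra, and hence, with the usual change of density, on $E^\sharp$. These actions respect $N^\sharp$.
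\end{proof}

A bounded function of two variables has the \emph{double limit property} if its two iterated limits along any pair of sequences agree whenever they exist. By theorems of Grothendieck and Krein, this property survives taking convex combinations in each variable; see \cite[Section 1]{BI}. The next lemma is the analytic content of the preservation theorem in \cite[Section 3]{BI}.

\begin{lem}\label{lem:dlp}
Let $\varphi_{nm}$ be uniformly bounded measurable functions on a finite measure space. If the matrix $(\varphi_{nm}(\omega))$ has the double limit property for almost every $\omega$, then so does $(\int\varphi_{nm})$.
\end{lem}

\begin{proof}
After reindexing, suppose the two iterated limits of $\int\varphi_{nm}$ exist. We may replace each row by a convex combination of later rows, and similarly for columns. This preserves the hypothesis, both iterated limits, and any almost everywhere convergence already obtained. By weak compactness in $L_2$ and Mazur's lemma, one such replacement can make countably many bounded sequences converge almost everywhere. After four replacements, both inner limits and both iterated limits of $\varphi_{nm}(\omega)$ exist almost everywhere. The latter agree, and dominated convergence finishes the proof.
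\end{proof}

\section{Basic model theory}

Modules are two-sorted normed structures. Their class is closed under ultraproducts by \eqref{eq:trunc}. It is closed under elementary substructures because $\chi x$ is definable from $x$ and $\chi N(x)$. So it is an elementary class. A \emph{universal domain} is a $\kappa$-saturated and strongly $\kappa$-homogeneous structure, with $\kappa$ larger than $\fc=2^{\aleph_0}$ and than the sets under discussion. We use special models, so that reducts of universal domains are again universal domains.

To speak about fibres, we give every space the additional sort $\bR$. A \emph{formula} is an expression built from the constant $1$, scalar variables and norms of terms, using rational linear combinations, $\max$, $\min$ and the quantifiers $\inf_{\|y\|\le k}$ with $k\in\mathbb N$. There are countably many formulas, and on bounded sets they approximate all definable predicates. A \emph{test formula} takes values in $[0,1]$ and vanishes as soon as one of its variables has large enough norm.

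For a countable tuple of variables $x$, let $S_x$ be the Polish space of all complete types in $x$, in arbitrary spaces. If $q=\tp(a)$ and $t\geq0$, put $tq=\tp(ta)$. By the Stone--Weierstrass theorem, a finite Borel measure on $S_x$ is determined by the integrals of $\varphi^p$, where $\varphi$ ranges over test formulas.

Let $a$ be a tuple in a module and $u\in E^+$. We define $\val{\varphi(a)}_u\in E$ by induction on $\varphi$. Put $\val1_u=u$, $\val v_u=v$ for $v\in E$, and $\val{\|t(a)\|}_u=N(t(a))$. Interpret the connectives in $E$, and let
\[
\val{\inf\nolimits_{\|y\|\le k}\varphi(a,y)}_u=\bigwedge\{\val{\varphi(a,g)}_u:N(g)\le ku\}.
\]

\begin{lem}\label{lem:values}
These values exist, and $\chi\val{\varphi(a)}_u=\val{\varphi(\chi a)}_{\chi u}$ for every band projection $\chi$. The infimum above is attained to within $\eps u$ for every $\eps>0$. The map $(a,u)\mapsto\val{\varphi(a)}_u$ is definable, uniformly in all modules.
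\end{lem}

\begin{proof}
We prove by induction the first two assertions, together with a pointwise bound
\[
\bigl|\val{\varphi(a)}_u-\val{\varphi(a')}_{u'}\bigr|\le L_\varphi\Bigl(\sum N(a_i-a_i')+|u-u'|\Bigr)
\]
and commutation with ultraproducts. Only the quantifier step needs comment. The bound for $\varphi$ shows that the family is order bounded. So its infimum exists and is the infimum of a countable subfamily. Gluing the corresponding elements $g$ along a partition gives a single $g$ within $\eps u$ of the infimum. The identity for $\chi$ is immediate, and the new bound follows by comparing $g$ with $\tau_{ku'}g$. In an ultraproduct, one inequality follows by choosing near-minimizers in the factors, and the other by truncating representatives of $g$. Definability now follows from Beth's theorem.
\end{proof}

Call a countable subset $D$ of $\bM$ \emph{$u$-rich} if it contains $u$, is closed under the rational linear and lattice operations and the truncations $\tau_{ku}$, and contains near-minimizers as in the lemma for all rational $\eps$ and all formulas with parameters in $D$. Every countable set lies in a $u$-rich one. For $\mu_u$-almost every $\omega$, the map $d\mapsto N(d)(\omega)/u(\omega)$ is a seminorm on $D\cap M$. Its completion is a space $D_\omega$, the \emph{fibre} at $\omega$. We read $v\in E$ in the fibre as the scalar $v(\omega)/u(\omega)$. Induction on $\varphi$ gives
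\[
\val{\varphi(d)}_u(\omega)=u(\omega)\,\varphi^{D_\omega}(d)\qquad\text{almost everywhere.}
\]
Thus every countable tuple $a$ has a measurable \emph{fibre type} $\tp_u(a)(\omega)\in S_x$, which does not depend on $D$. Multiplying $a$ by a positive function $h$ multiplies the fibre type by $h$, and multiplying $u$ by $h$ divides it by $h$. In $L_p(\mu;X)$, the same induction shows that $\tp_u(a)(\omega)$ is the type of $a(\omega)/u(\omega)$ in $X$.

\begin{dfn}
Let $\dist_u(a)$ be the image of $\mu_u$ under $\tp_u(a)$. Call a Borel function $G\colon S_x\to[0,\infty]$ \emph{homogeneous} if $G(tq)=t^pG(q)$ for $t>0$ and $G$ vanishes on types of zero tuples. The \emph{law} of $a$ is the functional
\[
\law(a)\colon G\longmapsto\int G\,d\dist_u(a)
\]
on homogeneous functions, where $\supp u\supset\supp a$. It does not depend on $u$.
\end{dfn}

For a test formula we have $\int\varphi^p\,d\dist_u(a)=\|\val{\varphi(a)}_u\|^p$. So prescribing $\dist_u(a)$ is a type-definable condition on $(a,u)$. The following properties of laws are immediate. If $u$ is a weight of $a$, then $\law(a)$ and $\dist_u(a)$ determine each other, and $\law(a,b)$ determines $\dist_u(a,b)$. Laws add over disjoint supports and are determined by the laws of finite subtuples. By the Radon--Nikodym theorem, a law dominated by $\law(a)$ has the form $\law(ka)$ for a measurable function $0\le k\le1$.

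Being an atom is type-definable, since a positive unit vector $e$ is an atom exactly when $v^+\wedge e=0$ or $v^-\wedge e=0$ for every $v$. So is being atomless, which says that for each $n$ the element splits into $n$ disjoint parts of equal norm.

\begin{lem}\label{lem:realize}
Let $\bM$ be an $\aleph_1$-saturated module, and let all tuples be countable.
\begin{enumerate}
\item Let $u\in E^+$ be atomless. Let $\nu$ be a Borel measure on $S_{xz}$ with marginal $\dist_u(c)$ and with $\int\|x_n\|^p\,d\nu<\infty$ for all $n$. Then $\nu=\dist_u(a,c)$ for some $a=\chi_ua$.
\item If $a$ is atomless, every law dominated by $\law(a)$ equals $\law(\chi a)$ for some band projection $\chi$.
\item If $a$ is atomless and $b$ is arbitrary, some atomless tuple with the law of $a$ has support disjoint from that of $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By saturation it suffices to approximate finitely many conditions $\|\val{\varphi(a,c)}_u\|^p=\int\varphi^p\,d\nu$, with $\varphi$ a test formula, subject to $\|a_n\|\le(\int\|x_n\|^pd\nu)^{1/p}+\|u\|$. So let $x$ be finite, and let $(\varphi_i)$ list these formulas and the norms $\|x_n\|$. Fix $\eps<1/3$. Choose $k$ so that the set where all $\|x_n\|\le k$ has complement of measure less than $\eps$. Partition this set into finitely many Borel sets $K_j$ on which each $\varphi_i$ is within $\eps$ of a rational $t_{ij}$. The projection of $K_j$ to $S_z$ lies in
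\[
Z_j=\Bigl\{\inf_{\|x\|\le k}\max_i|\varphi_i(x,z)-t_{ij}|\le\eps\Bigr\}.
\]
Since $\mu_u$ is atomless, there are disjoint sets $\Omega_j$ of measure $\nu(K_j)$ on which $\tp_u(c)\in Z_j$. (Treat separately each atom of the finite algebra generated by the $Z_j$.) By Lemma~\ref{lem:values} we can choose $a$ on $\Omega_j$ with $|\varphi_i(a,c)-t_{ij}|\le2\eps$ in almost every fibre. Put $a=0$ elsewhere. The norm bounds hold, and the errors in the integrals tend to zero with $\eps$.

(ii) Let $u$ be a weight of $a$ and $h\le1$ the density of the given law with respect to $\dist_u(a)$. Apply (i) to a scalar variable that equals $1$ with conditional probability $h$, and $0$ otherwise. Let $\chi$ be the projection onto its support.

(iii) Let $u,v$ be weights of $a,b$. Consider finitely many functions of the fibre type of $a$, each of the form $1$, $\|x_i\|^p$ or $\varphi^p$ with $\varphi$ a test formula. By Lyapunov's theorem, $\chi_u$ splits into $\chi_1,\dots,\chi_n$ that share the integrals of these functions equally. Each pair $n^{1/p}\chi_j(a,u)$ then gives the same integrals as $(a,u)$. By disjointness, $\|n^{1/p}\chi_ju\wedge v\|^p\le\|v\|^p/n$ for some $j$. Saturation gives $(a',u')$ with $u'$ atomless, $u'\wedge v=0$ and $\dist_{u'}(a')=\dist_u(a)$. Take $\chi_{u'}a'$.
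\end{proof}

The next result plays the role of the description of types by conditional distributions in \cite{BBH}, and by measures in \cite{BK,Ben13}.

\begin{prp}\label{prp:types}
Let $a,a'$ be countable tuples in a module. Suppose that their atomless parts have the same law. Suppose also that there is a bijection $e\mapsto e'$, from the atoms meeting $a$ to those meeting $a'$, such that the type of $a(e)$ in $M(e)$ equals that of $a'(e')$ in $M(e')$. Then $a$ and $a'$ have the same type in the module.
\end{prp}

\begin{proof}
The hypothesis passes to elementary extensions, so assume that the module is $\aleph_1$-saturated. Then so is each $M(e)$, by Lemma~\ref{lem:values}. Tuples satisfying the hypothesis have the same law, hence the same quantifier-free type. By back-and-forth it suffices, given $g$, to find $g'$ such that $(a,g)$ and $(a',g')$ satisfy it. We construct $g'$ in four disjoint pieces.

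The part of $g$ on the support of $a^\na$ is copied by Lemma~\ref{lem:realize}(i), and the rest of $g^\na$ by Lemma~\ref{lem:realize}(iii). If $e$ meets $a$, we copy $g(e)$ using saturation of $M(e')$. Finally, for each complete theory $T$, the set of atoms $e$ with $M(e)\models T$ is finite or uncountable, by saturation. Equally many of these atoms, and only countably many, meet $a$ and $a'$. So the remaining atoms meeting $g$ can be sent injectively to atoms not meeting $a'$ whose fibres have the same theories. We realize the types of the elements $g(e)$ there. The copies have the same norms as the originals, so their sum converges.
\end{proof}

The law of a tuple does not determine its type, since it does not record which part of the mass comes from atoms. The next two lemmas show that this loss does not matter for counting.

\begin{lem}\label{lem:count}
Let $A$ be a subset of a module with $|A|\le\fc$. Let $F$ be a set of elements such that, for each finite tuple $b$ from $A$, $\law(f,b)$ is the same for all $f\in F$. Then $F$ realizes at most $\fc$ types over $A$.
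\end{lem}

\begin{proof}
Let $e$ be an atom meeting some $b_0\in A$. Suppose $f_1,\dots,f_m\in F$ and the $f_j(e)$ have distinct types over $A(e)$. Choose a finite $b\ni b_0$ from $A$ that distinguishes these types. The measure $\dist_{N(b_0)}(f_j,b)$ does not depend on $j$, has total mass $\|b_0\|^p$, and has $m$ points of mass at least $\|b_0(e)\|^p$. So only finitely many types $\tp(f(e)/A(e))$ occur.

For $f\in F$, record the countable set of atoms meeting both $f$ and $A$, and the types $\tp(f(e)/A(e))$ at these atoms. Record also, with multiplicities, the types of $f(e)$ at the other atoms meeting $f$. There are at most $\fc$ possible records. If $f,f'$ have the same record and $b$ is a finite tuple from $A$, then the atoms of $(f,b)$ and $(f',b)$ correspond as in Proposition~\ref{prp:types}. Subtracting their contributions from the common law shows that the atomless parts have the same law. Hence $f\equiv_Af'$.
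\end{proof}

\begin{lem}\label{lem:sep}
Let $\bM$ be a module and $\bW$ a separable module, and let $c,\tilde c$ be countable tuples from $\bM,\bW$ respectively. Let $F$ be the set of $f\in\bM$ such that $\law(f,c)=\law(\tilde f,\tilde c)$ for some $\tilde f\in\bW$. Then $\{\tp(f/c):f\in F\}$ is separable.
\end{lem}

\begin{proof}
We may assume that $\bM$ is a universal domain.

\emph{Atomless parts.} Let $f,g\in F$. In this step we write $f,g,c$ for their atomless parts. Choose measurable $k,l$ with values in $[0,1]$ such that $(f,c)$ has the law of $k(\tilde f,\tilde c)$ and $(g,c)$ has the law of $l(\tilde g,\tilde c)$. Let $m=k\wedge l$ on the support of $(\tilde f,\tilde c)$ and $m=0$ elsewhere. Put $k_1=(k^p-m^p)^{1/p}$ and $l_1=(l^p-m^p)^{1/p}$.

By Lemma~\ref{lem:realize}(ii) and (i), there are a band projection $\chi$ below the support of $(f,c)$ and an element $g_1=\chi g_1$ such that $(\chi f,g_1,\chi c)$ has the law of $m(\tilde f,\tilde g,\tilde c)$. Then $(1-\chi)c$ has the law of $l_1\tilde c$. So Lemma~\ref{lem:realize}(i) gives $g_2$, supported in the support of $(1-\chi)c$, such that $(g_2,(1-\chi)c)$ has the law of the restriction of $l_1(\tilde g,\tilde c)$ to $\supp\tilde c$. The law of the remaining part of $l_1\tilde g$ is dominated by $\law(g)$. By Lemma~\ref{lem:realize}(ii) and (iii), it is the law of an atomless $g_3$ disjoint from $f$ and $c$. Now $g'=g_1+g_2+g_3$ is atomless, $\law(g',c)=\law(g,c)$, and
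\[
\|f-g'\|\le\|\tilde f-\tilde g\|+\|k_1\tilde f\|+\|l_1\tilde g\|.
\]
The right side tends to zero as $\tilde g\to\tilde f$ in norm and $l\to k$ in measure, with respect to a weak unit of $\bW$. The pairs $(\tilde g,l)$ range in a separable metric space. Hence there is a countable set $\mathcal L$ of laws such that the atomless part of any member of $F$ is a limit of atomless elements $g'$ with $\law(g',c^\na)\in\mathcal L$.

\emph{Atoms.} Consider the types $q=\tp(f(e),c(e))$, where $f\in F$ and $e$ meets $f$, and their restrictions $s=\tp(c(e))$. By equality of laws, the fibre type of $(\tilde f,\tilde c)$ is a positive multiple of $q$ on a non-null set $\Omega_q$. Only countably many $s$ occur. Indeed, countably many atoms meet $c$; for any other atom, $s$ is determined by the theory of the fibre, and this theory occurs on a non-null set in $\bW$.

Fix $s$, and let $\Omega_s$ be the set on which the fibre type of $\tilde c$ is a positive multiple of $s$. Choose $v\geq0$ in $\bW$ with support $\Omega_s$ and $\tp_v(\tilde c)=s$. For each $q$ over $s$ there is $f_q\in\bW$ with $\tp_v(f_q,\tilde c)=q$ on $\Omega_q$: take $\tilde f$, rescaled by a function if $s$ is the type of a zero tuple. Both $\bW$ and the measure algebra of $\mu_v$ are separable. So, for any $\eps>0$, every uncountable family of such types has distinct members $q,q'$ with
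\[
\|f_q-f_{q'}\|^p<\eps^p\mu_v(\Omega_q\cap\Omega_{q'}).
\]
Some fibre then contains realizations of $q$ and $q'$, over the same realization of $s$, at distance less than $\eps$. So the types over $s$ that occur form a separable set. Let $\mathcal Q$ be the union, over all $s$, of countable dense subsets of these sets.

Each $f\in F$ is now a limit of finite sums $g'+\sum g_e$, with $g'$ as above, $g_e$ supported on the atom $e$, and $\tp(g_e,c(e))\in\mathcal Q$. By Proposition~\ref{prp:types}, these sums realize only countably many types over $c$.
\end{proof}

\section{Stability}

We use the following standard criteria; see \cite{BBHU,BU07,BU10}.

\begin{fct}\label{fct:stab}
A complete theory in a countable language is stable if and only if it has at most $\fc$ $1$-types over each set of size $\fc$. This holds if and only if all definable predicates have the double limit property on bounded sets in all models. A single predicate having this property in a universal domain has at most $\fc$ local types over a set of size $\fc$.

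The theory is $\omega$-stable if and only if the space of $1$-types over each countable set is separable. In that case each separable set lies in a separable model that realizes all types over it in countably many variables.
\end{fct}

A module has \emph{fibre theory} $T$, where $T$ is complete, if $\val\sigma_u=\sigma^Tu$ for all sentences $\sigma$ and all $u\in E^+$. This is an elementary condition, and $L_p(\mu;X)$ satisfies it with $T=\Th(X)$.

\begin{prp}\label{prp:forward}
If $T$ is stable, or $\omega$-stable, then so is every module with fibre theory $T$.
\end{prp}

\begin{proof}
Work in a universal domain. Suppose that $T$ is stable and $|A|\le\fc$. Given $f$, choose a weight $u$ of a countable tuple from $A$ such that $(1-\chi_u)f$ is disjoint from $A$. There are at most $\fc$ possibilities for $u$ and for the law of $(1-\chi_u)f$. Given these, the laws of the tuples $(f,b)$, for $b$ finite from $A$, are determined by the values at $(f,b)$ of the predicates
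\[
\Phi(x,y)=\|\val{\varphi(x,y)}_u\|^p,\qquad\varphi\text{ a test formula}.
\]
In a model of $T$, the function $\varphi^p$ has the double limit property along all sequences, bounded or not, because it vanishes outside a bounded set. By Lemma~\ref{lem:dlp}, applied to the fibres of a $u$-rich set, $\Phi$ has the double limit property. So each of the countably many $\Phi$ has at most $\fc$ local types over $A$. There are therefore at most $\fc$ families $(\law(f,b))_b$, and at most $\fc$ types over $A$ by Lemma~\ref{lem:count}.

Now suppose that $T$ is $\omega$-stable. Let $c$ be a countable tuple with weight $u$, and put $\nu=\dist_u(c)$. Choose separable models $X_1\preceq X_2$ of $T$ such that $X_1$ realizes all types of $T$ in countably many variables and $X_2$ realizes all $1$-types over $X_1$. Let $\bW$ be the $X_2$-valued $L_p$ module over the disjoint union of $(S_z,\nu)\times[0,1]$ and $[0,1]$. By the Jankov--von Neumann theorem \cite[18.1]{Kec}, there is a measurable choice of a realization $\tilde c(s)$ of $s$ in $X_1$. We regard $\tilde c$ as a tuple in $\bW$, equal to zero on the extra interval.

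Given $f$, write $\dist_u(f,c)$ as the image of $\nu\otimes dt$ under a measurable map $(s,t)\mapsto q(s,t)$, where $q(s,t)$ extends $s$. This is possible by disintegration and \cite[Lemma 3.22]{Kal}. Choose measurably $\tilde f(s,t)$ in $X_2$ so that $(\tilde f(s,t),\tilde c(s))$ realizes $q(s,t)$. In the same way, define $\tilde f$ on the extra interval so that it has there the law of $(1-\chi_u)f$. Then $\law(\tilde f,\tilde c)=\law(f,c)$. By Lemma~\ref{lem:sep}, the space of $1$-types over $c$ is separable.
\end{proof}

For the converse we transport the canonical module of a universal domain for $L_p(\mu;X)$ back to an elementary extension of $X$. In the rest of this section, a prime denotes the component in the second summand of a decomposition such as $H\oplus_pM'$.

\begin{prp}\label{prp:descent}
Let $X\preceq X_*$ and $L_p(\mu)\ne0$. There exist a universal domain $M$ for the theory of the space $L_p(\mu;X)$, a map $j\colon X_*\to M$, and an elementary extension $K\oplus_pY$ of $X_*$, where $K$ is a Hilbert space (zero in the lattice case) and $Y$ underlies a module $\bY$, with the following property. For each countable tuple $a$ from $X_*$, the law of $a'$ in $\bY$ equals the law of $(ja)'$ in $M^\sharp$.
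\end{prp}

\begin{proof}
Let $\bM=(M,E,N)$ be a universal domain that elementarily extends the module $L_p(\mu;X)$. Choose a positive unit vector $u\in L_p(\mu)$ that is either an atom or atomless. By saturation there is $j\colon X_*\to\chi_uM$ with
\[
\val{\varphi(ja)}_u=\varphi^{X_*}(a)\,u
\]
for all $\varphi$ and $a$. Indeed, finitely many of these conditions are approximately satisfied by functions of the form $u\cdot x$ with $x\in X$.

Let $\chi\le\chi_u$ be a band projection of $E$, and let $a$ be a finite tuple from $X_*$. The tuples $\chi\,ja$ and $\mu_u(\chi)^{1/p}ja$ have the same type. This is trivial if $u$ is an atom, and follows from Proposition~\ref{prp:types} if $u$ is atomless. So they are conjugate under $\Aut(M)$, and their components in $M'$ have the same law in $M^\sharp$. By Proposition~\ref{prp:canonical}, $\chi$ also acts as a band projection of $E^\sharp$. Put $d=(ja)'$ and $v=\sum N^\sharp(d_i)$, and mark values computed in $M^\sharp$ by $\sharp$. We obtain, for every test formula $\varphi$ and every such $\chi$,
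\begin{equation}\label{eq:even}
\bigl\|\chi\val{\varphi(d)}^\sharp_v\bigr\|^p=\mu_u(\chi)\,\bigl\|\val{\varphi(d)}^\sharp_v\bigr\|^p.
\end{equation}

We now disintegrate $M^\sharp$ over $\mu_u$. Choose countable sets $D\subset\chi_u\bM$ and $G\subset\chi_uE^\sharp$ as follows. The set $D$ contains $ja$ and is $u$-rich in $\bM$, and $D\cap M$ is closed under the projection onto $M'$; call its image $D'$. The pair $(D',G)$ is closed under $N^\sharp$ and the maps $\val\varphi^\sharp$, and is $w$-rich in $M^\sharp$ for every $w\in G^+$. Such sets are obtained by closing off countably many times.

For $w\in G$, let $\|w\|_\omega^p$ be the density of the measure $\chi\mapsto\|\chi w\|^p$ with respect to $\mu_u$. Each of the following assertions consists of countably many relations between norms. These relations hold under every $\chi$, and therefore hold at almost every $\omega$.
\begin{itemize}
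\item $\|\cdot\|_\omega$ is a lattice seminorm on $G$ with $\|w\|^p_\omega=\|w^+\|_\omega^p+\|w^-\|_\omega^p$. So its completion $G_\omega$ is an abstract $L_p$ lattice.
\item $D_\omega=K_\omega\oplus_pY_\omega$, where $Y_\omega$ is the closure of $D'$, and $K_\omega$, the closure of $D\cap H$, satisfies the parallelogram law.
\item For $y\in D'$, the norm of $y$ in $Y_\omega$ is $\|N^\sharp(y)\|_\omega$.
\end{itemize}
By (M1) and \eqref{eq:trunc}, $N^\sharp$ and its truncations extend to the completions. Hence $\bY_\omega=(Y_\omega,G_\omega,N^\sharp)$ is a module.

The natural map from $(D',G)$ to $\bY_\omega$ preserves the values of all formulas, by induction. In the quantifier step, the image of the infimum is a lower bound because truncated elements of $(D',G)$ are dense among the admissible elements of $\bY_\omega$. It is the greatest lower bound because the inequalities defining near-minimizers pass to $G_\omega$.

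By \eqref{eq:even}, the density $\|\val{\varphi(d)}^\sharp_v\|^p_\omega$ is almost everywhere equal to the constant $\|\val{\varphi(d)}^\sharp_v\|^p$. So for almost every $\omega$, the law of $d$ in $\bY_\omega$ equals its law in $M^\sharp$, while the type of $ja$ in $K_\omega\oplus_pY_\omega$ equals the type of $a$ in $X_*$. Choose one such pair $(K_\omega,\bY_\omega)$ for each finite subset of $X_*$, and take an ultraproduct along the directed set of finite subsets. By Lemma~\ref{lem:values}, the result has the required property for finite tuples, and hence for countable ones.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a real Banach space or Banach lattice, let $1\le p<\infty$, and let $\mu$ be any measure with $L_p(\mu)\ne0$. The following are equivalent:
\begin{enumerate}
\item $X$ is stable.
\item $L_p(\mu;X)$ is stable as a module.
\item $L_p(\mu;X)$ is stable as a Banach space, respectively as a Banach lattice.
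\end{enumerate}
The same holds with ``$\omega$-stable'' in place of ``stable''.
\end{thm}

\begin{proof}
Proposition~\ref{prp:forward} gives (i)$\Rightarrow$(ii). Both properties pass to reducts, which gives (ii)$\Rightarrow$(iii).

For (iii)$\Rightarrow$(i), apply Proposition~\ref{prp:descent} with $X_*$ a $\fc^+$-saturated extension of $X$. We may replace the pair $(K,\bY)$ by a universal domain for its theory. Automorphisms of $K$ and of $\bY$ combine to automorphisms of $K\oplus_pY$. So the type of $f\in X_*$ over $A\subset X_*$ is determined by the corresponding types of the components in $K$ and in $\bY$. Likewise, the distance between two types is at most the sum of the distances between these component types. Since Hilbert spaces are $\omega$-stable, it suffices to consider the types $\tp(f'/A')$ in $\bY$.

Suppose that $M$ is stable and $|A|\le\fc$. The elements $jf$ lie in at most $\fc$ orbits of $\Aut(M/jA)$. This group acts on $M^\sharp$. So the orbit of $jf$ determines the law of $(f',b')$ in $\bY$ for every finite $b$ from $A$. By Lemma~\ref{lem:count} there are at most $\fc$ types $\tp(f'/A')$, and $X$ is stable.

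Suppose that $M$ is $\omega$-stable and $c$ is a countable tuple from $X_*$. By Fact~\ref{fct:stab}, some separable subset of $M$ meets every orbit of $\Aut(M/jc)$. Let $\bW\preceq M^\sharp$ be separable and contain the $M'$-components of this set and of $jc$. For each $f\in X_*$, the law of $(f',c')$ in $\bY$ is the law of $(\tilde f,(jc)')$ for some $\tilde f\in\bW$. By Lemma~\ref{lem:sep} the types $\tp(f'/c')$ form a separable set, and $X$ is $\omega$-stable.
\end{proof}

Starting from $X=\bR$ and iterating, we obtain:

\begin{cor}\label{cor:iterated}
Every Banach lattice $L_{p_1}(\mu_1;L_{p_2}(\mu_2;\cdots L_{p_n}(\mu_n)\cdots))$ with $1\le p_i<\infty$ is $\omega$-stable.
\end{cor}

\section{Dividing}

In this section $T$ is a complete stable theory of spaces, and $\bM$ is a universal domain that is a module with fibre theory $T$ and with $E$ atomless. Independence in almost every fibre, studied for randomizations in \cite{AGK}, is one ingredient of independence in $\bM$. We must also account for types of $T$ that are not stationary, and we do so by averaging. The ideas of averaging and of stationarity over arbitrary sets come from \cite{Ben13,BI}.

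\begin{fct}[\cite{BU10,BI}]\label{fct:fork}
In a stable theory, types over $\acl(c)$ are stationary, and the global non-forking extensions of a type over $c$ are conjugate over $c$. The $\varphi$-definition of such an extension is defined over $\acl(c)$. On bounded sets it is a uniform limit of averages of instances $\varphi(a_i,y,c)$, where the $a_i$ realize the given type.
\end{fct}

Let $q=\tp(a,c)$ and $r=\tp(b,c)$ be types of $T$ in countably many variables. Let $\Gamma$ be the compact group of elementary permutations of $\acl(c)$ over $c$. For $\gamma\in\Gamma$, let $a_\gamma$ realize $\gamma\tp(a/\acl(c))$ independently from $b$ over $c$. Then $\tp(a_\gamma,b,c)$ is a continuous function of $\gamma$. We denote by $q\otimes r$ the image of Haar measure under this function. By Fact~\ref{fct:fork} and the invariance of Haar measure, this probability measure on $S_{xyz}$ depends only on $q$ and $r$, and is the same if we move $b$ instead of $a$. It is a point mass if $\tp(a/c)$ is stationary.

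\begin{lem}
The map $(q,r)\mapsto q\otimes r$ is Borel.
\end{lem}

\begin{proof}
Let $\varphi(x,y,z)$ be a test formula that vanishes for $\|y\|>k$. It suffices to show that $\theta(q,r)=\int\varphi\,d(q\otimes r)$ is Borel on the set where $\|y\|\le k$. Say that a pair $(n,\psi)$, where $\psi(y,z)$ is a formula, \emph{$\eps$-fits} $q$ if there are realizations $(a_i,c)$ of $q$, for $i<n$, with
\[
\sup_{\|y\|\le k}\Bigl|\frac1n\sum_{i<n}\varphi(a_i,y,c)-\psi(y,c)\Bigr|\le\eps.
\]
By compactness this is a closed condition on $q$. The Haar average of the $\varphi$-definitions of the non-forking extensions of $q$ is a $c$-invariant definable predicate, hence is definable over $c$. By Fact~\ref{fct:fork} it is also a uniform limit of averages as above. So every $q$ is $\eps$-fitted by some pair.

If $(n,\psi)$ $\eps$-fits $q$, integrate the displayed inequality in $y$ against the Haar average of the global non-forking extensions of $r$. Each term $\varphi(a_i,y,c)$ has integral $\theta(q,r)$, so $|\theta(q,r)-\psi(r)|\le\eps$. Choosing the first fitting pair in a fixed enumeration exhibits $\theta$ as a uniform limit of Borel functions.
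\end{proof}

\begin{thm}\label{thm:div}
Let $a,b,c$ be countable tuples in $\bM$ and let $u$ be a weight of $c$. Let $(\alpha_s)$ and $(\beta_s)$ be the disintegrations of $\dist_u(a,c)$ and $\dist_u(b,c)$ over $\nu=\dist_u(c)$. Then $\tp(a/bc)$ does not divide over $c$ if and only if
\begin{enumerate}
\item $(1-\chi_u)a$ and $(1-\chi_u)b$ have disjoint supports, and
\item $\displaystyle\dist_u(a,b,c)=\iiint q\otimes r\;d\alpha_s(q)\,d\beta_s(r)\,d\nu(s)$.
\end{enumerate}
Moreover, all types over sets in $\bM$ are stationary.
\end{thm}

\begin{proof}
Fix $a$ and $c$, and let $b$ be any countable tuple. The measure on the right of (ii) has marginals $\dist_u(a,c)$ and $\dist_u(b,c)$. By Lemma~\ref{lem:realize}(i) it equals $\dist_u(a_1,b,c)$ for some $a_1=\chi_ua_1$. By Lemma~\ref{lem:realize}(iii) there is $a_2$ with the law of $(1-\chi_u)a$ and disjoint from $b$ and $c$. Then $a^*=a_1+a_2$ satisfies (i) and (ii), and $a^*\equiv_ca$ by Proposition~\ref{prp:types}.

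For a realization $a^*$ of $\tp(a/c)$, conditions (i) and (ii) determine $\law(a^*,b,c)$. They therefore define a single complete type $\pi_b$ over $bc$. The conditions pass to subtuples of $b$ and are invariant under $\Aut(\bM/c)$. So the types $\pi_b$ form a global extension of $\tp(a/c)$ that is invariant over $c$, and hence does not fork over $c$. Since $\bM$ is stable, Fact~\ref{fct:fork} shows that it is the only global non-forking extension. This proves the equivalence, and stationarity over countable sets. Stationarity in general follows by local and finite character.
\end{proof}

Independence of arbitrary sets reduces to this case. Indeed, finite tuples $a,b$ are independent over $C$ exactly when they are independent over all sufficiently large countable subsets of $C$.

We next give a condition under which the pointwise norm can be dropped from the language.

\begin{prp}\label{prp:pure}
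Suppose that the models of $T$ are non-zero and have no $L_p$-projections other than $0$ and $1$. In the Banach space case with $p=2$, suppose also that they are not one-dimensional. Then, for tuples from $M$, dividing in the space $M$ coincides with dividing in the module $\bM$.
\end{prp}

\begin{proof}
We first check that $M'=M$. Only the Banach space case with $p=2$ is at issue. Let $h\in H(M)$, so that $\Delta_h\Delta_b\Delta_cF(x)=0$ in the notation of Proposition~\ref{prp:canonical}. Replace $x,b,c$ by $\chi x,\chi b,\chi c$. The contribution of $(1-\chi)h$ cancels, so the identity holds under every $\chi$, and therefore in almost every fibre of a rich set containing $h$. Thus the image of $h$ lies in $H(D_\omega)$. Any line in $H(D_\omega)$ is the range of an $L_2$-projection, so $H(D_\omega)=0$ and $h=0$.

Now any $L_p$-projection $P$ of $M$ commutes with every band projection of $E$. Hence $N(x)^p=N(Px)^p+N(x-Px)^p$. If $D$ is rich and closed under $P$, then $P$ induces an $L_p$-projection on almost every $D_\omega$, and this projection is $0$ or $1$. It follows that $N(Px)\wedge N(y-Py)=0$ for all $x,y$. So $P$ is given by the band generated by $N(PM)$. Distinct band projections of $E$ act differently on $M$, since the fibres are non-zero. Therefore $\bM\cong M^\sharp$ over $M$, and every automorphism of $M$ extends to $\bM$. Both structures are universal domains, so they have the same equality of types and the same indiscernible sequences on $M$. Hence they have the same dividing.
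\end{proof}

\begin{exm}
In each of the following cases Proposition~\ref{prp:pure} applies, and the measures $q\otimes r$ in Theorem~\ref{thm:div} are point masses.
\begin{enumerate}
\item Let $X$ be the lattice $\bR$. Condition (ii) of the theorem says that $a/u$ and $b/u$ are conditionally independent given $c/u$, under $\mu_u$. This is the characterization in \cite[Section 4]{BBH}.
\item Let $X$ be the Banach space $\bR$ and $p\ne2$, so that $M$ is an $L_p$ space without its order. A fibre type is a real tuple up to a common sign. The condition says that $\pm(a,c)/u$ and $\pm(b,c)/u$ are conditionally independent given $\pm c/u$.
\item Let $X$ be an atomless $L_q$ lattice with $q\ne p$, or an infinite-dimensional Hilbert space with $p\ne2$. The condition says that the fibre types of $(a,c)$ and $(b,c)$ are conditionally independent given that of $c$, and that $a$ and $b$ are independent over $c$ in almost every fibre.
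\end{enumerate}
\end{exm}

\section{Canonical bases}

Let $M$ be a universal domain for a stable theory of spaces. A \emph{real canonical base} of a stationary type is a set $C\subset M$ such that an automorphism fixes the global non-forking extension of the type exactly when it fixes $C$ pointwise. In atomless $L_p$ lattices such sets always exist \cite[Section 6]{BBH}. For vector-valued functions, an obstruction comes from choosing at random between two vectors.

\begin{thm}
\leavevmode
\begin{enumerate}
\item Let $X\ne0$ be a stable Banach space. In the theory of the Banach space $L_p([0,1];X)$, all types over models have real canonical bases if and only if $p=2$ and $X$ is a Hilbert space.
\item Let $1\le q<\infty$. In the theory of the Banach lattice $L_p([0,1];L_q[0,1])$, all types over models have real canonical bases if and only if $q=p$.
\end{enumerate}
\end{thm}

\begin{proof}
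The conditions are sufficient. In a Hilbert space canonical bases are orthogonal projections, and the case $q=p$ is the theorem of \cite{BBH}.

For necessity, put $X=L_q[0,1]$ in case (ii). We work with the isomorphic copy $M_0=L_p([0,2];X)$, which is stable by Theorem~\ref{thm:main}. Let $u$ be the characteristic function of $[0,1]$, and fix $a_1,a_2\in X$. Let $f_n$ vanish outside $[0,1]$, and equal $a_1$ or $a_2$ on $[0,1]$ according to the sign of the $n$th Rademacher function. Let $f$ realize a limit of the types of the $f_n$ over the module $M_0$. Then $f=\chi_uf$, and
\[
\dist_u(f,b)=\tfrac12\dist_u(ua_1,b)+\tfrac12\dist_u(ua_2,b)
\]
for all tuples $b$ from $M_0$. By Proposition~\ref{prp:types}, this determines the type $\pi$ of $f$ over the space $M_0$. So $\pi$ is fixed by every automorphism of the module $M_0$ that fixes $u$ and the set $\{ua_1,ua_2\}$.

Suppose that $\pi$ has a real canonical base $C$. Then $C\subset\dcl(M_0)=M_0$. Automorphisms of $M_0$ extend to the universal domain, and $\pi$ is stationary. Hence an automorphism of $M_0$ fixes $\pi$ if and only if it fixes $C$ pointwise.

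(i) Take $a_1=a$ and $a_2=-a$. The map $x\mapsto-x$ fixes $\pi$, so $C\subset\{0\}$. Therefore $\pi$ is also fixed by the exchange of $[0,1]$ and $[1,2]$. Evaluating $\|x+uy\|^p$ and its image under this exchange at $\pi$ gives
\[
\tfrac12\bigl(\|y+a\|^p+\|y-a\|^p\bigr)=\|y\|^p+\|a\|^p\qquad(a,y\in X).
\]
The case $y=a\ne0$ gives $p=2$, and the identity is then the parallelogram law.

(ii) Let $a_1,a_2$ be the characteristic functions of the two halves of $[0,1]$, and view the elements of $M_0$ as functions of two variables. Every measure-preserving automorphism of the second variable that preserves or exchanges the halves fixes $\pi$. So the members of $C$ do not depend on the second variable, and all measure-preserving automorphisms of that variable fix $\pi$. One of them takes $a_1$ to the characteristic function $b$ of $[0,\frac14]\cup[\frac12,\frac34]$. At $\pi$ we have
\[
\|x\wedge ua_1\|^p=\tfrac12\,2^{-p/q},\qquad\|x\wedge ub\|^p=4^{-p/q}.
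\]
These values must agree, so $q=p$.
\end{proof}

\end{document}
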